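# A sharp higher-type adjunction inequality for configurations of surfaces in 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno proved that if $c^2>\sigma(X)$, then a suitable configuration of square-zero surfaces in a closed 4-manifold $X$ contains a surface with $2g-2\ge |c\cdot\Sigma|$. Under the same hypotheses we obtain
$$2g-2\ \ge\ |c\cdot\Sigma|+4\left(\Big\lceil \frac{c^2-\sigma(X)}{8\,b^+(X)}\Big\rceil-1\right).$$
This is optimal for all positive values of $b^+$ and $(c^2-\sigma)/8$. We also show that Konno's conclusion still holds when the surfaces he requires to be disjoint meet in any number of positive points. Both results follow from one inequality.

## 1. Introduction

Throughout, $X$ is a closed connected oriented smooth 4-manifold with $b:=b^+(X)\ge1$, $c$ is the first Chern class of a spin$^c$ structure, and
$$\delta=\frac{c^2-\sigma(X)}8 .$$
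Surfaces are closed, connected, oriented and smoothly embedded. We use the same letter for a surface and its Poincaré dual class. Fix a maximal positive definite subspace $V^+\subset H^2(X;\mathbb R)$, with orthogonal projection $p$.

A **positive configuration** consists of surfaces $\Sigma_1,\dots,\Sigma_n$, of genera $g_i$, and a simplicial complex $K$ on $\{1,\dots,n\}$, such that:

* **(C1)** $\Sigma_i^2\ge0$ and $2j_i:=\Sigma_i^2+c\cdot\Sigma_i>0$ for all $i$.
* **(C2)** If $\{i,l\}$ is an edge of $K$, then $\Sigma_i$ and $\Sigma_l$ are transverse and all their intersection points, if any, are positive.

For $t\in[0,\infty)^n$ put $\nu(t)=\sum t_i\Sigma_i$. If the support of $t$ is a simplex of $K$, then $\nu(t)^2\ge0$. Also $\nu(t)\neq0$, because $\nu(t)^2=0$ forces $\Sigma_i^2=0$ on the support, and then $c\cdot\nu(t)>0$. A nonzero class of nonnegative square has nonzero projection to $V^+$, so we get a map
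$$\phi_K=p\circ\nu:|K|\to V^+\setminus0 .$$
The configuration is **essential** if $\phi_K$ induces a nonzero map on $\tilde H^{b-1}(\,\cdot\,;\mathbb Z)$.

### Known results

Konno [K1, Theorem 2.11] considers square-zero surfaces with $c\cdot\Sigma_i\ne0$. We orient them so that $c\cdot\Sigma_i>0$. His complex $K$ consists of the pairwise disjoint subfamilies, and his "Condition 1" implies that the configuration is essential (§2.1). He proves that if $\delta\ge1$, then
$$2g_i-2\ge|c\cdot\Sigma_i|\quad\text{for some }i. \tag{1}$$
He deduces Strle's inequality [S] for $b$ disjoint surfaces of positive square. See [DL, K3] for surveys.

Later work of Konno [K2] and Brass [Br] constrains other configurations in particular classes of manifolds. There too the hypothesis is disjointness, and the conclusion is the ordinary adjunction inequality for one of the surfaces.

Bounds that grow with $\delta$ are known in two situations.

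* Ozsváth and Szabó [OS, Theorem 1.1] proved a higher-type adjunction inequality when a Seiberg–Witten invariant is nonzero. With wall crossing, it gives the case $b=1$ of the theorem below. For $b\ge2$ it says nothing about manifolds such as $b\,\mathbb{CP}^2\#m\overline{\mathbb{CP}}{}^2$.
* The complement of $b$ pairwise disjoint surfaces of positive square is negative definite. It can be studied by Frøyshov-type inequalities and correction terms [F, LR, BG].

I claim no novelty in those two situations.

### New results

Define the **excess** of $\Sigma_i$ by
$$e_i=\max\Big(0,\ \Big\lceil\frac{2g_i-\Sigma_i^2-c\cdot\Sigma_i}{4}\Big\rceil\Big).$$
Thus $e_i>0$ exactly when $2g_i-2\ge\Sigma_i^2+c\cdot\Sigma_i$.

**Theorem.** *Let $(\Sigma_i,K)$ be an essential positive configuration. Assume that $\Sigma_i\cap\Sigma_l=\emptyset$ for every edge $\{i,l\}$ with $e_i>0$ and $e_l>0$. Then*
$$\frac{c^2-\sigma(X)}{8}\ \le\ \max_{I\in K}\ \sum_{i\in I}e_i .$$

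Konno's theorem says, in his setting, that the right side is nonzero when the left side is positive. The first corollary strengthens his conclusion, and the second weakens his hypotheses.

**Corollary A.** *Under the hypotheses of Konno's theorem, there are at most $b$ pairwise disjoint surfaces $\Sigma_i$, $i\in I$, with*
$$\sum_{i\in I}\Big\lceil\frac{2g_i-|c\cdot\Sigma_i|}4\Big\rceil\ge\delta .$$
*In particular, for some $i$,*
$$2g_i-2\ \ge\ |c\cdot\Sigma_i|+4\big(\lceil\delta/b\rceil-1\big).$$
*Both inequalities are optimal for every $b\ge1$ and $\delta\ge1$.*

**Corollary B.** *If $c^2>\sigma(X)$, every essential positive configuration contains a surface with $2g_i-2\ge\Sigma_i^2+c\cdot\Sigma_i$. No disjointness is required.*

**Corollary C.** *Let $b=2$ and $c^2>\sigma(X)$. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be pairwise transverse surfaces with $\Sigma_i^2>|c\cdot\Sigma_i|$, all of whose intersection points are negative. Then $2g_i-2\ge\Sigma_i^2-|c\cdot\Sigma_i|$ for some $i$, however many intersection points there are.*

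The gain in Corollary A cannot be obtained by varying $c$ in (1). In §2.3 we give, for every $b$, a simultaneous minimal genus problem whose exact answer $2m$ follows from our theorem. There (1), applied with every possible $c$, gives at most $1+\sqrt{2m+1}$.

I do not know whether the remaining disjointness assumption in the Theorem is necessary.

### Method

As in [KM, F, K1], we stretch necks around the surfaces, in a family indexed by $K$. We make the metric Kähler near the stretched surfaces and use Taubes' perturbation [T] there. This gives an energy inequality that remains valid where necks cross positively (§5).

The earlier configuration arguments use only that stretching a surface of excess $0$ removes all solutions. We show that stretching a surface of excess $e$ forces the solution set to admit an $S^1$-map to $\mathbb C^e\setminus0$ (§6). The limiting solutions are holomorphic, as in [W, MST]. To control their topology we give the normal bundle a *generic flat connection*, and apply a Brill–Noether estimate together with the homotopy dimension bound for Stein spaces (§3). Finite-dimensional approximation as in [BF] finishes the proof. No gluing theorem is used.

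## 2. Consequences and first reductions

### 2.1 Konno's condition

Let $\mathcal P=\{t\in[0,\infty)^n:\operatorname{supp}t\in K\cup\{\emptyset\}\}$. Konno considers continuous maps $F:\mathcal P\to V^+$ with $F(t)\cdot\Sigma_i=c\cdot\Sigma_i$ whenever $t_i\ge R_i$, for large constants $R_i$. Part (ii) of his Condition 1 says that such maps have nonzero degree in $H^b_c(\mathcal P)\cong\tilde H^{b-1}(|K|)$.

Such maps exist. For $I\in K$ the span of the $\Sigma_i$, $i\in I$, is isotropic, so $p$ is injective on it. Hence the equations indexed by $I$ have a solution in $V^+$, and these solutions can be patched by a partition of unity.

Outside a compact set, $F(t)$ has positive inner product with $p\big(\sum_i\max(0,t_i-R_i)\Sigma_i\big)$. The latter is linearly homotopic to $p\nu(t)$ in $V^+\setminus 0$. So $F$ is homotopic to $\phi_K$ at infinity, and (ii) is equivalent to essentiality. We do not need part (i), which holds when $\mathcal P\cong\mathbb R^b$.

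### 2.2 Blowing up, and the corollaries

Blow up a point lying on $\Sigma_i$ and on no other surface. Replace $\Sigma_i$ by its proper transform $\Sigma_i-E$, and $c$ by $c+E$. This lowers $\Sigma_i^2$ by one. It preserves $g_i$, $j_i$, $e_i$, $\delta$, $\phi_K$ and all intersection points.

For Corollary A, apply the Theorem to the $(b-1)$-skeleton of $K$. This skeleton is essential, since restriction to it is injective on $\tilde H^{b-1}$. Discard the indices with $e_i=0$ from the resulting simplex. Some $e_i$ is then at least $\lceil\delta/b\rceil$, so $g_i-j_i\ge2\lceil\delta/b\rceil-1$. This is the second inequality. Optimality is proved in §2.3.

If the conclusion of Corollary B failed, all $e_i$ would vanish. The Theorem would then apply and give $\delta\le0$.

For Corollary C, apply Corollary B to the hexagon with consecutive vertices
$$\Sigma_1,\,-\Sigma_2,\,\Sigma_3,\,-\Sigma_1,\,\Sigma_2,\,-\Sigma_3.$$
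Here $\phi_K$ is an odd map from a circle to $\mathbb R^2\setminus0$, so it has odd degree.

### 2.3 Sharpness

Let $m\ge0$, $j\ge1$ and $g=j+2m-1$. In $S^2\times S^2$, with factor classes $F_1,F_2$, take a smooth complex curve $\Sigma$ of class $2F_1+(g+1)F_2$. It has genus $g$ and square $4g+4$. For $c=-2F_1-2mF_2$ we have $\delta=m$ and $\Sigma^2+c\cdot\Sigma=2j$.

Blow up $4g+4-2j$ points of $\Sigma$ as in §2.2, so that $\Sigma^2=2j$ and $c\cdot\Sigma=0$. Now take $\Sigma$ and an oppositely oriented push-off, and blow up $2j$ points on each. We obtain a manifold $X(m,j)$ with $b^+=1$ and $\delta=m$. It contains square-zero surfaces $S,S'$ of genus $g$ and excess $m$, with
$$c\cdot S=c\cdot S'=2j,\qquad S\cdot S'=-2j .$$
Their projections to $V^+$ point in opposite directions.

In $X(m_1,j)\#\cdots\#X(m_b,j)$, the disjointness complex of the $2b$ surfaces $S_i,S_i'$ is the boundary of the cross-polytope, and $\phi_K$ has degree $\pm1$. So Konno's Condition 1 holds, and both sides of the Theorem equal $\sum m_i$. The surfaces of the $i$-th pair satisfy $2g-2=2j+4(m_i-1)$. Choosing the $m_i$ as equal as possible proves the optimality in Corollary A.

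Now take $j=1$ and all $m_i=m\geq 1$, so that $X=b\,\mathbb{CP}^2\#\,b(8m+7)\overline{\mathbb{CP}}{}^2$. The Theorem gives:

> Among all systems of surfaces representing the classes $S_i,S_i'$ in which surfaces from different pairs are disjoint, the least possible value of the largest genus is exactly $2m$.

Suppose instead that we apply (1) to this configuration, with any characteristic class $c'$. Write $c'\cdot S_i=2x_i$ and $c'\cdot S_i'=2y_i$. Essentiality forces $x_iy_i>0$. The orthogonal complement of the $2b$ classes is negative definite, so
$$-b(8m+6)=\sigma(X)<c'^2\le-4\sum x_iy_i .$$
Hence some $|x_i|$ or $|y_i|$ is at most $\sqrt{2m+1}$. So (1) does not exclude that all the genera equal $1+\lfloor\sqrt{2m+1}\rfloor$.

### 2.4 Reductions for the proof

A small isotopy makes all the surfaces transverse, without triple points, and preserves the hypotheses. By §2.2 we may assume that $\Sigma_i^2=0$ and $c\cdot\Sigma_i=2j_i$.

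Next perform surgery on loops that miss the surfaces and represent a basis of $H_1(X;\mathbb Q)$. This preserves the real intersection form, and the spin$^c$ structure extends over the surgered manifold. So we may assume $b_1(X)=0$.

Put $k_i=g_i-1-j_i$. Call $i$ **small** if $k_i<0$; then $e_i=0$. Otherwise call $i$ **large**; then $0\le k_i\le g_i-2$ and $e_i=\lceil(k_i+1)/2\rceil$. By hypothesis, the large surfaces in any simplex are pairwise disjoint.

## 3. Sections twisted by a generic flat bundle

In this section $\Sigma$ is any compact Riemann surface of genus $g$, and $0\le k\le g-2$. Put $j=g-1-k\ge1$.

**Lemma 1.** *There is a non-torsion $N\in\operatorname{Pic}^0\Sigma$ such that, for all $M,q\ge0$, the closed subvariety*
$$Y_q=\Big\{L\in\operatorname{Pic}^k\Sigma:\ \sum_{m=0}^Mh^0(LN^{-m})\ge q+1\Big\}$$
*has dimension at most $k-2q$. In particular it is empty if $2q>k$.*

*Proof.* Fix $M$ and a nonzero tuple $(h_0,\dots,h_M)$ of nonnegative integers. Partition the locally closed set
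$$\{(L,N)\in\operatorname{Pic}^k\times\operatorname{Pic}^0:\ h^0(LN^{-m})=h_m\text{ for }0\le m\le M\}$$
into finitely many smooth locally closed subvarieties $S$. Altogether there are countably many $S$. By Sard's theorem, we can choose a non-torsion $N$ that is a regular value of every projection $S\to\operatorname{Pic}^0$.

Let $(L,N)\in S$, with tangent space $T\subset H^1(\mathcal O)\oplus H^1(\mathcal O)$. For $h_m>0$, let $W_m\subset H^0(K_\Sigma)=H^1(\mathcal O)^*$ be the image of the multiplication map
$$H^0(LN^{-m})\otimes H^0(K_\Sigma L^{-1}N^m)\to H^0(K_\Sigma).$$
By Riemann–Roch, the two factors have dimensions $h_m$ and $h_m+j$. Counting the orders of vanishing of products at one point gives $\dim W_m\ge2h_m+j-1$.

At $LN^{-m}$, the Zariski tangent space to the Brill–Noether locus $\{h^0\ge h_m\}$ is the annihilator of $W_m$ [ACGH, IV.4.2]. Therefore
$$(x,y)\in T\ \Longrightarrow\ x-my\text{ annihilates }W_m. \tag{2}$$
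Since $N$ is a regular value, there is a linear map $D$ with $(Dy,y)\in T$ for all $y$. By (2), the transpose of $D$ acts on $W_m$ as multiplication by $m$. Eigenspaces for distinct eigenvalues are independent, so the sum of the $W_m$ is direct.

By (2) with $y=0$, the fibre of $S$ over $N$ has dimension at most
$$g-\sum_{h_m>0}(2h_m+j-1)\ \le\ g-(j-1)-2\sum h_m\ =\ k+2-2\sum h_m .$$
Finally, $Y_q$ is a finite union of such fibres with $\sum h_m\ge q+1$. ∎

Fix such an $N$, with its flat unitary connection. Fix also an integer $M$ and a Hermitian holomorphic line bundle $L_0$ of degree $k$. Let $H^{0,1}\cong\mathbb C^g$ be the space of harmonic $(0,1)$-forms. Define
$$\mathcal H=\bigoplus_{m=0}^ML^2(\Sigma;L_0N^{-m}),\qquad \tilde{\mathcal B}=H^{0,1}\times\mathbb P(\mathcal H),$$
$$\tilde Z=\{(x,[\xi])\in\tilde{\mathcal B}:(\bar\partial+x)\xi=0\}.$$
The lattice of harmonic maps $v:\Sigma\to S^1$, modulo constants, acts freely and properly discontinuously by
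$$(x,[\xi])\mapsto(x-v^{-1}\bar\partial v,\,[v\xi]).$$
Write $Z\subset\mathcal B$ for the quotients. Let $\mathcal O(1)\to\tilde{\mathcal B}$ be the dual of the tautological line bundle.

**Lemma 2.** *(a) Some neighbourhood $\mathcal N$ of $Z$ can be deformed into $Z$ within $\mathcal B$.*

*(b) If $2e>k$, then $\mathcal O(1)^{\oplus e}$ has a continuous nowhere zero section over $\tilde Z$.*

*Proof.* Choose an effective divisor $D$ of large degree. The spaces $\bigoplus_mH^0(LN^{-m}(D))$ form a holomorphic vector bundle over $H^{0,1}$, whose projectivization descends to $\operatorname{Pic}^k$. The space $Z$ is homeomorphic to the analytic subset of this projective bundle defined by vanishing along $D$. So $Z$ is a compact polyhedron. Since $\mathcal B$ is a metrizable Hilbert manifold, both spaces are absolute neighbourhood retracts. This gives (a).

The projection $\tilde Z\to H^{0,1}$ is proper, with fibres $\mathbb P\big(\bigoplus_mH^0(LN^{-m})\big)$. For an abelian group $G$, the odd higher direct images of the constant sheaf $G$ therefore vanish. Multiplication by $c_1(\mathcal O(1))^q$ identifies the $2q$-th direct image with the constant sheaf $G$ on the preimage $\tilde Y_q\subset\mathbb C^g$ of $Y_q$.

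A Stein space of complex dimension $d$ has the homotopy type of a CW complex of dimension at most $d$ [H]. The set $\tilde Y_q$ is closed and analytic in $\mathbb C^g$, hence Stein. By Lemma 1, $H^l(\tilde Y_q;G)=0$ for $l>k-2q$. The Leray spectral sequence now gives
$$H^l(\tilde Z;G)=0\qquad\text{for all }l>k .$$
The obstructions to the section in (b) lie in the groups $H^l(\tilde Z;\pi_{l-1}S^{2e-1})$ with $l\ge2e$, so they vanish. ∎

## 4. The family of equations

### 4.1 Neighbourhoods

At each point of $\Sigma_i\cap\Sigma_l$, choose smooth complex-valued coordinates $(w_i,w_l)$ with $\Sigma_i=\{w_i=0\}$ and $\Sigma_l=\{w_l=0\}$, inducing the normal orientations. Give $\Sigma_i$ a complex structure compatible with its orientation. We require $w_l$ to be holomorphic on $\Sigma_i$ near positive intersection points and antiholomorphic near negative ones.

Choose a flat Hermitian line bundle $N_i\to\Sigma_i$. It is given by Lemma 1, with $k=k_i$, if $i$ is large, and it is trivial if $i$ is small. As an oriented smooth bundle, $N_i$ is isomorphic to the normal bundle.

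Apply the tubular neighbourhood theorem and rescale the coordinates. This identifies a neighbourhood of the closed unit disc bundle $U_i\subset N_i$ with a neighbourhood of $\Sigma_i$, so that:

* $U_i$ and $U_l$ meet only in the bidiscs $\{|w_i|,|w_l|\le1\}$, and all these bidiscs are disjoint;
* near each bidisc, $w_i$ is a flat unitary fibre coordinate of $N_i$, and the projection to $\Sigma_i$ is $(w_i,w_l)\mapsto w_l$.

### 4.2 Metrics

Choose a smooth function $\kappa:[0,\infty)\to(0,\infty)$, constant near $0$, with $\kappa(x)=x$ for $x\ge\frac12$. Let $\mu_0=|dw|^2/\kappa(|w|)^2$ on $\mathbb C$, and let $\mu_R$ be its pullback under $w\mapsto\exp(R)w$. Then $\mu_R=\mu_0$ for $|w|\ge\frac12$. The metric $\mu_R$ inserts a flat cylinder of length $R$ and circumference $2\pi$ into the unit disc. Its curvature is bounded independently of $R$.

Fix a large $\Lambda$. For large $r$, choose conformal metrics $\gamma_i$ on $\Sigma_i$ that equal $\mu_0$ near the discs $|w_l|\le1$ and have area
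$$v_i=\Lambda\,c\cdot\Sigma_i-\pi\chi(\Sigma_i)/r. \tag{3}$$
We can choose them to converge smoothly as $r\to\infty$. The flat connection defines a locally product Kähler metric $\gamma_i+\mu_0$ near $U_i$. These metrics agree on overlaps. Extend them to a metric $G_0$ on $X$.

For $I\in K$, condition (C2) says that the complex structures also agree on the overlaps within $U_I=\bigcup_{i\in I}U_i$. So $U_I$ is Kähler, with Kähler form $\omega_0$ and Ricci form $\mathrm{Ric}_0$.

Our parameter space is
$$P=\{t\in[0,3]^n:\operatorname{supp}t\in K\cup\{\emptyset\}\},\qquad\partial P=\{t\in P:\max t_i=3\}.$$
It is the cone on $\partial P\cong|K|$. Constants $T\ge T_0>0$ will be chosen later. Let $R_i=R_i(t)$ vanish for $t_i\le1$ and be linear for $1\le t_i\le2$. For $t_i\ge2$, let it equal $T_0$ if $i$ is small and $T$ if $i$ is large.

Define $G_t$ by replacing the fibre metric $\mu_0$ on each $U_i$ with $\mu_{R_i}$. On a bidisc this gives the product $\mu_{R_i}+\mu_{R_l}$. Put
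$$J=\{i:R_i>0\},\qquad U=U_J .$$
Then $G_t=G_0$ outside $U$. On $U$, the metric $G_t$ is Kähler, with
$$\omega=\omega_0+\tau,\qquad \mathrm{Ric}=\mathrm{Ric}_0+\tau' .$$
Here $\tau$ is the sum over $i$ of the changes in the fibre area forms, and $\tau'$ is the corresponding sum for the fibre curvature forms. Both are closed forms on $X$ supported in $U$. Integration over the fibres, with Gauss–Bonnet for $\tau'$, gives
$$[\tau]=2\pi\sum R_i\Sigma_i,\qquad[\tau']=0 .$$

The scalar curvature $s$ on $U$ is bounded independently of $r$ and the $R_i$. We now fix $r$ so large that
$$r+s/2\ge1\ \text{ on }U,\qquad rv_i>4\pi k_i\ \text{ for all }i. \tag{4}$$
From now on, $C$ denotes constants **independent of $t$, $T_0$ and $T$**.

### 4.3 Perturbations

For $I\in K$, extend $\frac r2\omega_0+\frac12\mathrm{Ric}_0$ from $U_I$ to a smooth 2-form $\eta_I$ on $X$. Put $\eta_\emptyset=0$. With $u_i=\min(t_i,1)$, define
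$$\eta_t=\sum_I\Big(\prod_{i\in I}u_i\prod_{i\notin I}(1-u_i)\Big)\eta_I+\frac r2\tau+\frac12\tau' .$$
The coefficients sum to $1$, and they vanish unless $J\subset I\subset\operatorname{supp}t$. Hence
$$\eta_t=\tfrac r2\omega+\tfrac12\mathrm{Ric}\quad\text{on }U .$$

We also need an auxiliary closed form. By (3), the integral of $r\omega_0+\frac12\mathrm{Ric}_0$ over $\Sigma_i$ is $r\Lambda\,c\cdot\Sigma_i$. The surfaces $\Sigma_i$, $i\in I$, generate $H_2(U_I)$. So this form extends from $U_I$ to a closed form $\zeta_I$ on $X$ in the class $r\Lambda c$. Fix these extensions, including one for $I=\emptyset$, and put $\zeta=\zeta_J+r\tau+\frac12\tau'$. Then
$$\zeta=r\omega+\tfrac12\mathrm{Ric}\ \text{ on }U,\qquad[\zeta]=r\Lambda c+r[\tau].$$

### 4.4 Equations

Use a spin$^c$ structure with first Chern class $-c$. Its Dirac operator has complex index $\delta$. For a spin$^c$ connection $A$, put $f_A=\frac{\sqrt{-1}}2F_{\det A}$. This is a real closed form in the class $-\pi c$.

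Define a self-dual form $Q(\Phi)$ by $\langle Q(\Phi),\theta\rangle=\langle\sqrt{-1}\,\theta\cdot\Phi,\Phi\rangle$ for real 2-forms $\theta$. Then $|Q(\Phi)|^2=2|\Phi|^4$, and the Weitzenböck formula reads
$$D_A^*D_A\Phi=\nabla_A^*\nabla_A\Phi+\tfrac s4\Phi-\sqrt{-1}\,f_A\cdot\Phi .$$
We study the Seiberg–Witten equations for the metric $G_t$:
$$D_A\Phi=0,\qquad(f_A-\eta_t)^++\tfrac12Q(\Phi)=0. \tag{5}$$
Since $s$ and $|\eta_t|$ are uniformly bounded, the maximum principle gives $|\Phi|\le C$ for every solution.

On $U$ we use the standard Kähler description [M, Chapter 7]. We have $S^+=E\oplus(E\otimes\Lambda^{0,2})$ and $\Phi=(\alpha,\beta)$, and
$$\langle Q(\Phi),\omega\rangle=2(|\alpha|^2-|\beta|^2),\qquad \mathrm{Ric}^+=\tfrac s4\omega,\qquad f_A-\tfrac12\mathrm{Ric}=\sqrt{-1}\,F_E .$$
The degree of $E$ on $\Sigma_i$ is $k_i$, because $-2j_i=2\deg E+\chi(\Sigma_i)$. The equations (5) imply
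$$\bar\partial_A\alpha+\bar\partial_A^*\beta=0,\qquad F_E^{0,2}=\bar\alpha\beta. \tag{6}$$

## 5. The energy inequality

For a closed real 2-form $f$, put $B=f-\frac12\mathrm{Ric}$ on $U$, and define
$$\mathcal E=|\nabla_A\Phi|^2+\tfrac12|B|^2+\tfrac12(|\alpha|^2-r)^2+|\beta|^2 .$$

**Lemma 3.** *The inequality*
$$\int_U\mathcal E\le C+4\pi^2r\sum_ik_iR_i$$
*holds in each of the following cases.*

*(a) $(A,\Phi)$ solves (5), and $f=f_A$.*

*(b) $\Phi=0$, $(f-\eta_t)^+=0$, and $[f]=-\pi c-\lambda\nu(t)$ for some $\lambda\ge0$.*

*The constant does not depend on $\lambda$.*

*Proof.* Put $\lambda=0$ in case (a). Set
$$\mathcal L=|\nabla_A\Phi|^2+\tfrac s4|\Phi|^2-\langle\eta_t,Q(\Phi)\rangle+\tfrac12|\Phi|^4+|(f-\eta_t)^+|^2 .$$
Then $\int_X\mathcal L=0$. In case (a), this integral is the sum of the squared $L^2$ norms of the two expressions in (5), by Weitzenböck. In case (b), $\mathcal L=0$. Define $\mathcal L'$ by
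$$\mathcal L'\,\mathrm{vol}=\mathcal L\,\mathrm{vol}-\tfrac12(f-\zeta)\wedge(f-\zeta).$$
Then $\int_X\mathcal L'=-\frac12[f-\zeta]^2$.

Outside $U$, the metric is $G_0$, and $\eta_t$ and $\zeta$ are uniformly bounded. We have
$$\tfrac12|(f-\zeta)^+|^2\le|(f-\eta_t)^+|^2+|\eta_t-\zeta|^2 .$$
Hence $\mathcal L'\ge-C$ there.

On $U$ we have $f-\eta_t=B-\frac r2\omega$ and $f-\zeta=B-r\omega$. So the curvature terms of $\mathcal L'$ add up to $\frac12|B|^2-\frac{r^2}2$. Also $\langle\eta_t,Q(\Phi)\rangle=(r+\frac s4)(|\alpha|^2-|\beta|^2)$. So the zeroth-order spinor terms add up to
$$\tfrac12(|\alpha|^2-r)^2-\tfrac{r^2}2+|\alpha|^2|\beta|^2+\tfrac12|\beta|^4+(r+\tfrac s2)|\beta|^2 .$$
By (4), $\mathcal L'\ge\mathcal E-r^2$ on $U$. Therefore
$$\int_U\mathcal E\le C+r^2\operatorname{Vol}(U)-\tfrac12[f-\zeta]^2. \tag{7}$$

The volume is
$$\operatorname{Vol}(U)=\tfrac12\int_U\omega_0^2+2\pi\sum R_iv_i+\tfrac12[\tau]^2 .$$
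Put $z=(\pi+r\Lambda)c$. Then $[\zeta-f]=z+r[\tau]+\lambda\nu(t)$, and (3) gives $z\cdot\Sigma_i=rv_i-2\pi k_i$. By (C1) and (C2), the numbers $z\cdot\nu(t)$, $[\tau]\cdot\nu(t)$ and $\nu(t)^2$ are nonnegative. Hence
$$\tfrac12[f-\zeta]^2\ge\tfrac12z^2+2\pi r\sum R_i(rv_i-2\pi k_i)+\tfrac{r^2}2[\tau]^2 .$$
Substitute both expressions into (7). The terms in $R_iv_i$ cancel, as do the terms in $[\tau]^2$, which come from the crossings. This leaves the claim. ∎

Let $i\in J$ be large. Dilation by $\exp R_i$ identifies $U_i$ with $\{|w|\le\exp R_i\}\subset N_i$, carrying the metric $\gamma+\mu_0$. Here $\gamma$ is $\gamma_i$ with $\mu_0$ replaced by $\mu_{R_l}$ on the crossing discs. It is conformal to $\gamma_i$, and its area is at least $v_i$.

For $y\geq0$, let $\Gamma_y=\{|w|=\exp y\}$, and let $B_H$ be the component of $B$ along the leaves of the flat connection. In case (a), put
$$\varepsilon_i(y)=\int_{\Gamma_y}\mathcal E-4\pi^2rk_i .$$
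We claim the Bogomolny inequality
$$\varepsilon_i(y)\ge\int_{\Gamma_y}\Big(\tfrac12(B_H+|\alpha|^2-r)^2+|\beta|^2\Big)\ge0. \tag{8}$$

Indeed, on each leaf, $|\nabla_H\alpha|^2-2|\bar\partial_H\alpha|^2-B_H|\alpha|^2$ times the area form is, up to sign, the restriction of $d\operatorname{Im}\langle\nabla_A\alpha,\alpha\rangle$. Wedge with the globally defined closed form $d\arg w$ and apply Stokes' theorem. This gives $\int_{\Gamma_y}|\nabla_A\alpha|^2\ge\int_{\Gamma_y}B_H|\alpha|^2$. Next,
$$B_H|\alpha|^2+\tfrac12B_H^2+\tfrac12(|\alpha|^2-r)^2=\tfrac12(B_H+|\alpha|^2-r)^2+rB_H .$$
Finally, $\int_{\Gamma_y}B_H=\int_{\Gamma_y}B\wedge d\arg w=4\pi^2k_i$. This proves (8).

The sets $U_i$, for large $i\in J$, are pairwise disjoint. So in case (a), Lemma 3 gives
$$4\pi^2r\sum_{i\text{ small}}|k_i|R_i+\sum_{i\in J\text{ large}}\Big(\int_{|w|\le1}\mathcal E+\int_0^{R_i}\varepsilon_i(y)\,dy\Big)\le C. \tag{9}$$
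Every term on the left is nonnegative.

In case (b) we have $\mathcal E\ge r^2/2$ and $\operatorname{Vol}(U_i)\ge2\pi R_iv_i$. So Lemma 3 gives
$$4\pi^2r\sum_{i\text{ small}}|k_i|R_i+\pi r\sum_{i\text{ large}}(rv_i-4\pi k_i)R_i\le C. \tag{10}$$
All the coefficients here are positive, by (4).

Using (9) and (10), **fix $T_0$** so large that the following hold for every $T\ge T_0$:

* **(V1)** The equations (5) have no solution if $t_i\ge2$ for some small $i$.
* **(V2)** Case (b) of Lemma 3 does not occur for $t\in\partial P$.

Let $\mathcal H^+_t$ be the space of $G_t$-self-dual harmonic forms. The map $p$ identifies it with $V^+$. Let $h_t\in\mathcal H_t^+$ be the $L^2$ projection of $\eta_t-f_A$. It does not depend on $A$.

**Lemma 4.** *On $\partial P$, the map $t\mapsto p(h_t)$ is nowhere zero and is homotopic to $\phi_K$ in $V^+\setminus0$.*

*Proof.* Let $\nu_t^+$ be the self-dual harmonic part of $\nu(t)$. It is nonzero, since $\nu(t)\neq0$ and $\nu(t)^2\ge0$. Suppose $h_t+\lambda\nu_t^+=0$ for some $\lambda\ge0$. Hodge theory then gives a closed form $f$ in the class $-\pi c-\lambda\nu(t)$ with $(f-\eta_t)^+=0$. This contradicts (V2).

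So the segment from $h_t$ to $\nu_t^+$ avoids $0$ in $\mathcal H_t^+$. The segment from $\nu^+_t$ to $\nu(t)$ consists of nonzero classes of nonnegative square. Apply $p$ to both segments. ∎

## 6. Solutions near a stretched surface

Identify the spinor bundles and the bundles $\Lambda^+$ for different $t$ by means of the positive self-adjoint isometries $(TX,G_0)\to(TX,G_t)$. Identify spin$^c$ connections by their determinant connections. Impose the $G_0$-Coulomb gauge condition relative to a fixed connection. Since $b_1(X)=0$, the remaining gauge group is $S^1$, acting on $\Phi$ by scalars.

Let $\mathcal M$ be the set of solutions $(t,A,\Phi)$ of (5) in this gauge. By the standard compactness theorem [M, Chapter 5], $\mathcal M$ is compact in the $C^\infty$ topology. Put $\mathcal M_i=\mathcal M\cap\{t_i\ge2\}$. By (V1), $\mathcal M_i$ is empty for small $i$.

**Proposition 5.** *If $T$ is large enough, then for every large $i$ there is a continuous $S^1$-equivariant map $\psi_i:\mathcal M_i\to\mathbb C^{e_i}\setminus0$.*

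*Proof.* Fix a large $i$ and drop it from the notation. Let $\mathrm{pr}:N\to\Sigma$ be the projection. Under our identifications, the subbundle $E\subset S^+|_{U_i}$ does not depend on $t$. Fix a unitary isomorphism $E\cong\mathrm{pr}^*L_0$. Write the connection on $E$ as $\mathrm{pr}^*\nabla_0+a$, where $\nabla_0$ is the Chern connection of $L_0$.

**Step 1: compactness.** If $t_i\ge2$, every other stretched surface that meets $\Sigma$ is small. Its stretching length is at most $T_0$. So the metric $\gamma$ on $\Sigma$ lies in a compact family that does not depend on $T$.

For $R\in(0,\infty]$, define a *model solution of length $R$* to be a solution of (5) on $\{|w|\le\exp R\}\subset N$ with the following properties. The metric is $\gamma+\mu_0$ with $\gamma$ in this family, the perturbation is $\frac r2\omega+\frac12\mathrm{Ric}$, and
$$|\Phi|\le C,\qquad\int_{|w|\le1}\mathcal E+\int_0^R\varepsilon(y)\,dy\le C. \tag{11}$$
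The constants are those of §4.4 and (9). Thus every element of $\mathcal M_i$ restricts to a model solution of length $T$.

By (8) and (11), the $L^2$ norm of the curvature is uniformly bounded on $\{|w|\le1\}$ and on every slab $\{y\le\log|w|\le y+1\}$. The spinor is uniformly bounded. Coulomb gauge fixing and interior elliptic estimates therefore give the usual local compactness:

> Any sequence of model solutions whose lengths are infinite or tend to infinity has a subsequence that converges in $C^\infty_{\rm loc}$, after gauge transformations, to a model solution of infinite length.

The bound (11) passes to the limit because $\varepsilon\ge0$.

**Step 2: solutions of infinite length are holomorphic.** For such a solution, $\beta\in L^2(N)$ by (8) and (11). By (6),
$$\bar\partial_A\bar\partial_A^*\beta+|\alpha|^2\beta=0 .$$
Pair this with $\rho^2\beta$, where $\rho$ cuts off from $1$ to $0$ across a slab. We get
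$$\int\rho^2\big(|\bar\partial_A^*\beta|^2+|\alpha|^2|\beta|^2\big)\le C\,\|\rho\,\bar\partial_A^*\beta\|_{L^2}\,\|\beta\|_{L^2(\text{slab})} .$$
Moving the slab to infinity gives $\bar\partial_A^*\beta=0$ and $\bar\alpha\beta=0$. So $F_E^{0,2}=0$ and $\bar\partial_A\alpha=0$.

Moreover $\alpha\not\equiv0$. Indeed,
$$\int_{\Gamma_y}(r-B_H)\ge2\pi(rv_i-2\pi k)>0$$
by (4). If $\alpha$ vanished identically, (8) and Cauchy–Schwarz would bound $\varepsilon(y)$ below by a positive constant. This contradicts (11).

**Step 3: Taylor series along $\Sigma$.** For any smooth pair $(a,\alpha)$ defined near the zero section, form the formal series
$$\hat\alpha=\sum_{m\ge0}\frac{w^m}{m!}\,\partial_w^m\alpha\big|_{w=0},\qquad \hat a=\sum_{m\ge0}\frac{w^m}{m!}\,\partial_w^ma_H^{0,1}\big|_{w=0}=\sum_{m\ge0}w^mb_m .$$
The derivatives are taken in flat trivializations of $N$, and $a_H^{0,1}$ is the component of $a$ in $\mathrm{pr}^*\Lambda^{0,1}_\Sigma$. The $m$-th coefficient of $\hat\alpha$ is a section of $L_0N^{-m}$, and $b_m\in\Omega^{0,1}(\Sigma;N^{-m})$. Taking these series respects products and commutes with $\bar\partial$ along the leaves.

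For a model solution of infinite length, we claim that
$$\hat\alpha\ne0,\qquad(\bar\partial+\hat a)\hat\alpha=0,\qquad b_m\text{ is }\bar\partial\text{-exact for all }m\ge1. \tag{12}$$
By Step 2, $\alpha$ is locally a nowhere zero smooth section times a nonzero holomorphic function. This gives the first assertion. The second is the series of the leafwise part of $\bar\partial_A\alpha=0$.

For the third, let $\vartheta_0\in H^0(K_\Sigma N^m)$. Then $\vartheta=w^{-m}\mathrm{pr}^*\vartheta_0$ is a holomorphic 1-form on $N\setminus\Sigma$. For $y\in\mathbb R$ consider
$$I(y)=\int_{|w|=\exp y}a\wedge d\vartheta=\int_{|w|=\exp y}da\wedge\vartheta .$$
Since $d\vartheta$ has type $(2,0)$ and $(da)^{0,2}=0$, Stokes' theorem shows that $I$ is constant.

As $y\to+\infty$, we have $|\vartheta|=O(\exp(-my))$, while $da$ is bounded in $L^2$ on slabs. Averaging the second expression over a slab gives $I=0$.

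As $y\to-\infty$, use $d\vartheta=-mw^{-m-1}dw\wedge\mathrm{pr}^*\vartheta_0$. Since $dw\wedge d\bar w$ vanishes on $\{|w|=\exp y\}$, only $a_H^{0,1}$ contributes to the first expression. Expand it in $w$ and $\bar w$ to order $m$. Only the monomial $w^m$ survives integration over the circle, and the remainder contributes $o(1)$. So $I$ is a nonzero multiple of $\int_\Sigma b_m\wedge\vartheta_0$.

This last integral therefore vanishes for every $\vartheta_0$. Serre duality completes the proof of (12).

The order of vanishing of $\hat\alpha$ in $w$ is gauge invariant. It is bounded over all model solutions of infinite length, since otherwise Step 1 would give a limit with $\hat\alpha=0$. So we can fix $M$ such that $\hat\alpha\not\equiv0\pmod{w^{M+1}}$ for all these solutions. We use this $M$ in Lemma 2.

**Step 4: a map to $\tilde{\mathcal B}$.** For any smooth pair $(a,\alpha)$, take Hodge decompositions with respect to a fixed conformal metric on $\Sigma$:
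$$b_m=x_m+\bar\partial\varphi_m,\qquad x_m\text{ harmonic},\quad\varphi_m\perp\ker\bar\partial .$$
Let $\xi\in\mathcal H$ consist of the coefficients of $1,w,\dots,w^M$ in
$$\exp\Big(\sum_m w^m\varphi_m\Big)\,\hat\alpha .$$
Both $x_0$ and $\xi$ depend continuously on $(a,\alpha)$ in the $C^\infty$ topology. Where $\xi\ne0$, put
$$\Theta(a,\alpha)=(x_0,[\xi])\in\tilde{\mathcal B}.$$
For model solutions of infinite length, $\xi\neq0$, and (12) gives $(\bar\partial+x_0)\xi=0$. So $\Theta$ maps them into $\tilde Z$.

The image of $\Theta(a,\alpha)$ in $\mathcal B$ is gauge invariant. To see this, write a gauge transformation on a disc bundle as $(\mathrm{pr}^*v)\exp u$, with $v:\Sigma\to S^1$ harmonic and $u$ imaginary. It replaces
$$\hat a\ \text{ by }\ \hat a-v^{-1}\bar\partial v-\bar\partial\hat u,\qquad\hat\alpha\ \text{ by }\ v\exp(\hat u)\hat\alpha .$$
Since $N$ is non-torsion, $H^0(N^{-m})=0$ for $m\ge1$. Hence $\sum w^m\varphi_m$ changes by $-\hat u$ plus a complex constant. So $(x_0,[\xi])$ becomes $(x_0-v^{-1}\bar\partial v,[v\xi])$, which is the lattice action of §3.

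**Step 5: conclusion.** Let $\mathcal N$ be the neighbourhood in Lemma 2(a). If $T$ is large enough, every model solution of length $T$ has $\xi\ne0$ and has image in $\mathcal N$. Otherwise Step 1 would give counterexamples converging to a solution of infinite length, whose image lies in $Z$.

For such $T$, the map $\xi:\mathcal M_i\to\mathcal H\setminus0$ is $S^1$-equivariant. Thus $\Theta$ induces a map $\mathcal M_i/S^1\to\tilde{\mathcal B}$ whose projection lies in $\mathcal N$. By Lemma 2(a) and homotopy lifting, this map is homotopic to a map into $\tilde Z$.

Since $2e_i>k$, Lemma 2(b) shows that $\Theta^*\mathcal O(1)^{\oplus e_i}$ has a nowhere zero section over the compact space $\mathcal M_i/S^1$. Evaluating this section on $\xi$ defines $\psi_i$. ∎

## 7. Proof of the Theorem

Fix $T\geq T_0$ as in Proposition 5, and put $e=\max_{I\in K}\sum_{i\in I}e_i$.

**Combining the maps $\psi_i$.** Choose linear maps $\ell_i:\mathbb C^{e_i}\to\mathbb C^e$ in general position, so that $\bigoplus_{i\in I}\mathbb C^{e_i}\to\mathbb C^e$ is injective for every $I\in K$. Define
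$$\psi=\sum_{i\text{ large}}\max(0,t_i-2)\,\ell_i\psi_i:\ \mathcal M\to\mathbb C^e ,$$
where each term is extended by zero outside $\mathcal M_i$. This map is continuous and equivariant.

At a solution over $\partial P$, some $t_i$ equals $3$, and this $i$ is large by (V1). The indices contributing to the sum form a simplex. Hence $\psi$ has no zero on the part of $\mathcal M$ over $\partial P$.

**The augmented monopole map.** Let $\mathcal V$ be the space of real $G_0$-coclosed 1-forms of class $L^2_4$. Since $b_1(X)=0$, Hodge theory gives a norm-continuous family of isomorphisms
$$L^2_3(\Lambda^+)=d^+_t\mathcal V\oplus\mathcal H^+_t\cong\mathcal V\oplus V^+ .$$
Let $A_t$ be the unique connection in our gauge with $(f_{A_t}-\eta_t)^+=-h_t$. Write $A=A_t-\sqrt{-1}\,a$ with $a\in\mathcal V$, so that $f_A=f_{A_t}+da$.

By Tietze's theorem and averaging, $\psi$ extends to a bounded continuous equivariant map on $P\times(\mathcal V\oplus L^2_4(S^+))$. The left sides of (5), together with $\psi$, define an equivariant map
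$$\mathcal F:P\times\big(\mathcal V\oplus L^2_4(S^+)\big)\to\mathcal V\oplus V^+\oplus L^2_3(S^-)\oplus\mathbb C^e .$$
It has the form
$$\mathcal F(t,a,\Phi)=(a,0,D_{A_t}\Phi,0)+\mathcal K(t,a,\Phi),$$
where $\mathcal K$ is continuous and maps bounded sets to relatively compact sets. On the fixed set of $S^1$,
$$\mathcal F(t,a,0)=(a,-p(h_t),0,0). \tag{13}$$

Choose a closed ball $\mathbb D$ about $0$ with $\mathcal M\subset P\times\operatorname{int}\mathbb D$. Then $\mathcal F$ has no zero on
$$\Delta=(\partial P\times\mathbb D)\cup(P\times\partial\mathbb D).$$
The linear part is Fredholm and $P$ is compact, so $\mathcal F$ is proper on $P\times\mathbb D$. Hence $|\mathcal F|\ge\epsilon$ on $\Delta$ for some $\epsilon>0$.

**Finite-dimensional approximation.** Choose a finite-dimensional subspace $V_0\subset\mathcal V$ and a complex subspace $W_0\subset L^2_3(S^-)$ of finite dimension $d$. Put
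$$W=V_0\oplus V^+\oplus W_0\oplus\mathbb C^e .$$
Take them so large that $W_0$ is transverse to the image of every $D_{A_t}$, and $\mathcal K(P\times\mathbb D)$ lies within $\epsilon/2$ of $W$.

The spaces $V_0\oplus D_{A_t}^{-1}(W_0)$ form a vector bundle $V$ over $P$. Since $P$ is contractible, $V\cong P\times(V_0\oplus\mathbb C^{d+\delta})$. Replace $\mathcal K$ by its orthogonal projection to $W$. We obtain an equivariant map of pairs
$$F:\big(V\cap(P\times\mathbb D),\ V\cap\Delta\big)\to(W,W\setminus0),$$
which is still given by (13) on the fixed set.

**Equivariant cohomology.** Write $H^*_{S^1}(\mathrm{pt};\mathbb Z)=\mathbb Z[u]$, and let $\mathrm{Th}$ denote equivariant Thom classes. By the Thom isomorphism,
$$F^*\mathrm{Th}_W=y\cdot\mathrm{Th}_V\qquad\text{for some }y\in H^*(P,\partial P;\mathbb Z)[u].$$
Restrict this identity to the fixed sets and cancel the Thom class of $V_0$. By (13), we get
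$$u^{d+e}\,\mathfrak h=\pm\,u^{d+\delta}\,y .$$
Here $\mathfrak h\in H^b(P,\partial P;\mathbb Z)\cong\tilde H^{b-1}(|K|;\mathbb Z)$ is the pullback of a generator of $H^b(V^+,V^+\setminus0)$ under $t\mapsto p(h_t)$.

By Lemma 4 and essentiality, $\mathfrak h\ne0$. If $\delta>e$, comparing the coefficients of $u^{d+e}$ would give $\mathfrak h=0$. Hence $\delta\le e$. ∎
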